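# Location and Number of the Bound States of a Charged Particle in a Maxwell-Chern-Simons Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar hydrogen atom of Maxwell-Chern-Simons electrodynamics is treated analytically, keeping both the potential $-gK_0(r)$ and the magnetic field $\beta K_0(r)$ of the nucleus. For all $g$, $\beta$ and angular momenta, every level is shown to obey the Bohr-Sommerfeld rule with an error of at most $1/2$ in the radial quantum number. This constant cannot be lowered. The total number of bound states differs from $g/2$ by at most $2.15\sqrt g+\beta+1$. It equals $g/2+O(g^{1/3})$ when $\beta=O(\sqrt g)$, which covers the limit of small photon mass. The ground state energy is enclosed between explicit bounds, which correct the published numerical values.

## 1 Introduction

Planar gauge theories are a common language for the quantum Hall effect, layered superconductors and topological materials. In two space dimensions a Chern-Simons term gives the photon a mass without breaking gauge invariance [1]. The logarithmic Coulomb potential is then screened into the Bessel function $K_0$, and every charge carries a magnetic flux. The simplest bound system of this theory is an electron in the field of a static point charge.

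Caruso, Helayël-Neto, Martins and Oguri [2] solved this problem numerically for three photon masses. They reported at most three levels, all with $l=0$, together with the ground state energy and mean radius. Caruso, Helayël-Neto, Oguri and Silveira [3] later corrected the prefactor of the potential, and their computation also found levels with $l=1,2$. Both papers leave out the magnetic field. Its effect on electron pairs was discussed semiclassically in Ref. [4].

Rigorous information is scarcer. Let $g$ be the dimensionless strength of the potential. Without the magnetic field, De Lima, Del Cima, Franco and Neves [5] bounded the number of levels with $l\neq0$ from above by $g/2|l|$, and gave a bound linear in $g$ for $l=0$. A theorem of Laptev and Solomyak [6] gives $g/2+o(g)$ for the total number. For general central potentials, Brau and Calogero [7] have two-sided bounds whose corrections depend on the potential. General semiclassical theory [8], where it applies, gives remainders $O(\sqrt g)$, or $o(\sqrt g)$ when periodic orbits are rare.

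Our purpose is to control the whole discrete spectrum, with the magnetic field included. We fix the number of levels below any energy, in every channel and for all parameters, to within one unit. We then obtain the total number with remainder $O(g^{1/3})$, and we enclose the ground state energy.

The new ingredients are two inequalities for the Chern-Simons field, Lemmas 1 and 2. The tools they feed are classical. Our comparison of zeros is in the spirit of Makai [9], and the monotonicity criterion for periods is Schaaf's [10]. The reduction to a lattice point problem follows the method used by Colin de Verdière [11] for surfaces of revolution and for the disk.

The paper is arranged as follows. Section 2 sets up the radial equation and proves the two inequalities. Section 3 locates and counts the levels and treats the ground state. Section 4 contains our final comments.

## 2 Hydrogen atom for Chern-Simons potential and magnetic field

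Let the electron have mass $m$, and let the photon have mass $m_\gamma=\lambda m$. The fields of a static charge satisfy $\vec E=(\hbar/m_\gamma c)\vec\nabla B$, so $B$ is proportional to the potential energy $-U_0K_0(m_\gamma cr/\hbar)$. We measure lengths in units of $\hbar/m_\gamma c$ and energies in units of $m_\gamma^2c^2/2m$. The Hamiltonian is

$$H=(-i\nabla-\mathbf A)^2-gK_0(r),\qquad \mathbf A=\beta\,\frac{1-rK_1(r)}{r}\,\hat{\boldsymbol\varphi},\qquad \operatorname{curl}\mathbf A=\beta K_0(r),\tag{1}$$

with $g=2mU_0/(m_\gamma c)^2$ and $\beta=\lambda g/2$. At fixed $U_0$, the ratio $\beta/\sqrt g=(U_0/2mc^2)^{1/2}$ does not depend on the photon mass.

We treat $g>0$ and $\beta\ge0$ as independent. This also covers a Pauli term, which only shifts $g$. In terms of the fine structure constant $\alpha$, Ref. [2] takes $g=\alpha/\pi\lambda$, and Ref. [3] takes $g=\alpha^2/\pi\lambda^2$ for a heavy nucleus. Both set $\beta=0$.

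The field $\mathbf A$ is bounded and vanishes at infinity, and $K_0\in L^2(\mathbb R^2)$. Hence $H$ has form domain $H^1(\mathbb R^2)$ and essential spectrum $[0,\infty)$.

Put $t=\ln r$, and denote $d/dt$ by a dot. The functions $W=r^2K_0$, $y=rK_1$ and $u=rK_1/K_0$ satisfy

$$\dot K_0=-y,\qquad \dot y=-W,\qquad \dot W=(2-u)W,\qquad \dot u=u^2-r^2>0,\tag{2}$$

where the last inequality is $K_1>K_0$. Thus $\ln K_0$ and $\ln W$ are concave in $t$. Also $y$ decreases from $1$ to $0$, so $\int W\,dt=1$.

The maximum $W_*$ of $W$ obeys $0.481<W_*<0.514$. The lower bound is the value at $r=3/2$, and the upper bound follows from $K_0<\sqrt{\pi/2r}\,e^{-r}$.

For $\Psi=w(t)e^{il\varphi}$ one has

$$\langle\Psi,(H-E)\Psi\rangle=2\pi\int(|\dot w|^2-Q|w|^2)\,dt,\qquad Q=gW+Er^2-(l-\beta+\beta y)^2 .\tag{3}$$

Let $E_{0,l}<E_{1,l}<\dots$ be the negative levels in channel $l$. For $E\le0$, let $N_l(E)$ be the number of them below $E$. By the min-max principle, $N_l(E)$ is the largest dimension of a subspace of $C_c^\infty(\mathbb R)$ on which (3) is negative. We shall compare it with the action

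$$S_l(E)=\int\sqrt{Q_+}\,dt=\int_0^\infty\Big[E+gK_0-\frac{(l-\beta+\beta rK_1)^2}{r^2}\Big]_+^{1/2}dr .\tag{4}$$

Since $\int_0^\infty(1+r^2)K_0\,dr=\pi$, the Cauchy-Schwarz inequality gives

$$S_l(E)\le\int\sqrt{gW}\,dt\le\pi\sqrt{g/2}.\tag{5}$$

The first lemma shows that the magnetic field never splits the well.

**Lemma 1.** *For $E\le0$, the ratio $Q/W$ is concave in $t$. Consequently $I=\{Q>0\}$ is an interval, possibly empty, and $\ln Q$ is concave on $I$.*

*Proof.* Write $Q/W=g+E/K_0-z^2$, with $z=(l-\beta+\beta y)/\sqrt W$. The function $1/K_0$ is log-convex, hence convex. By (2), $\dot z=-\beta\sqrt W+\frac12(u-2)z$. In the next derivative the terms in $\beta$ cancel:

$$\ddot z=\omega z,\qquad \omega=\tfrac14(u-2)^2+\tfrac12\dot u>0 .\tag{6}$$

So $z^2$ is convex and $Q/W$ is concave. Finally, $\ln Q=\ln W+\ln(Q/W)$. ∎

Now regard $W$ as a function of $y\in[0,1]$. It vanishes at both ends, and

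$$W_y=u-2,\qquad W_{yy}=-k,\qquad k=\dot u/W>0 .$$

Since $k\to\infty$ at both ends, $k$ has a positive minimum $k_0$. Similarly $\omega$ has a positive infimum $\omega_0$, because it tends to $1$ as $r\to0$ and to $\infty$ as $r\to\infty$.

**Lemma 2.** *On $0<y<1$ one has $3kk_{yy}>5k_y^2$.*

*Proof.* Let $\mu=\dot u/u$ and $j=r^2/\dot u$, so that $u=\mu(1+j)$. From (2),

$$\dot j=2j(1+j)(1-\mu),\qquad \dot\mu=\mu[\mu-2j(1-\mu)]=\mu(2-\mu)-2u(1-\mu).$$

The expansion $K_1/K_0=1+1/2r-1/8r^2+O(r^{-3})$ gives $\mu=1-1/2r+O(r^{-2})$ at infinity. Where $\mu=1$ we have $\dot\mu=1$, so $\mu$ cannot cross $1$ downwards. Hence $\mu<1$ everywhere.

At a zero of $\dot\mu$ we have $\ddot\mu=-2\dot u(1-\mu)<0$. If $\dot\mu\le0$ somewhere, $\mu$ would therefore decrease from there on, contradicting $\mu\to1$. So $\dot\mu>0$, and we have shown

$$0<\mu<1,\qquad j<\frac{\mu}{2(1-\mu)} .\tag{7}$$

For $\kappa=\ln k$, differentiation gives

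$$\dot\kappa=3u-2(1+j)=(1+j)(3\mu-2),\qquad \ddot\kappa=(1+j)[3\mu^2-4j(1-\mu)].$$

Since $\partial_y=-W^{-1}\partial_t$,

$$\frac{W^2}{k^2}(3kk_{yy}-5k_y^2)=3\ddot\kappa+3(u-2)\dot\kappa-2\dot\kappa^2=(1+j)\big[4-j(9\mu^2-30\mu+20)\big].$$

If $9\mu^2-30\mu+20\le0$, the last bracket is positive. Otherwise, by (7), it exceeds

$$4-\frac{\mu(9\mu^2-30\mu+20)}{2(1-\mu)}=\frac{(2-\mu)(3\mu-2)^2}{2(1-\mu)}\ge0 .\qquad∎$$

## 3 General results

### 3.1 Location of the levels

**Theorem 1.** *For all $g>0$, $\beta\ge0$, $l\in\mathbb Z$ and $E\le0$,*

$$\lceil S_l(E)/\pi\rceil-1\le N_l(E)\le\lceil S_l(E)/\pi\rceil .\tag{8}$$

*Every level satisfies*

$$\big|S_l(E_{n,l})/\pi-n-\tfrac12\big|\le\tfrac12,\tag{9}$$

*and the constant on the right cannot be lowered.*

*Proof.* If $I$ is empty, then $N_l=S_l=0$. Otherwise put $S=S_l(E)$ and $p=\sqrt Q$, and use on $I$ the coordinate $x=\int p\,dt\in(0,S)$. By Lemma 1, $p_x=\dot p/p$ decreases, so $p_{xx}\le0$.

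For the lower bound take $w=p^{-1/2}v$, with $v\in C_c^\infty(0,S)$. Then

$$\int(\dot w^2-Qw^2)\,dt=\int_0^S\Big[v_x^2-v^2+\Big(\frac{p_{xx}}{2p}-\frac{p_x^2}{4p^2}\Big)v^2\Big]dx\le\int_0^S(v_x^2-v^2)\,dx .$$

The right side is negative on a subspace of dimension $\lceil S/\pi\rceil-1$.

For the upper bound suppose $N_l(E)\ge n+1$. By Sturm's oscillation theorem, some real solution of $\ddot w+Qw=0$ has $n+2$ zeros. Between consecutive zeros $|w|$ has a maximum. This maximum lies in $I$: any other point has a one-sided neighbourhood where $Q<0$, and there $|w|$ is strictly convex.

Thus $v=p^{-1/2}\dot w$ has $n+1$ zeros in $(0,S)$. It solves

$$v_{xx}+\Big(1-\frac{3p_x^2}{4p^2}+\frac{p_{xx}}{2p}\Big)v=0 .$$

The coefficient is at most $1$, so these zeros are at least $\pi$ apart. Hence $S>n\pi$, which proves (8).

To get (9), apply (8) at $E=E_{n,l}$ and then let $E\downarrow E_{n,l}$.

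For sharpness take $\beta=l=n=0$. This level exists for every $g>0$, because $Q=gW>0$ at $E=0$. By (5), its action tends to zero with $g$. ∎

The largest angular momentum that binds can be given in closed form, to within one unit.

**Corollary.** *Let $\beta=0$ and $l\neq0$. Channel $l$ contains a bound state if $|l|+1\le\sqrt{gW_*}$, and none if $|l|\ge\sqrt{gW_*}$.*

*Proof.* In the second case $Q\le0$. In the first, assume $l>0$ and take $w=r^{2l}e^{-(2l+1)r/r_*}$, where $r_*$ is the radius at which $W=W_*$. Then $\int\dot w^2dt=l\int w^2dt$.

The mean of $r$ for the weight $r^2w^2dt$ is $r_*$. Since $K_0$ is convex in $r$, Jensen's inequality gives

$$\int Ww^2dt\ge\frac{l(4l+1)}{(2l+1)^2}\,W_*\int w^2dt .$$

So (3) is negative at $E=0$ once $gW_*>(l+1)(2l+1)^2/(4l+1)$. This threshold is below $(l+1)^2$. ∎

For the three couplings of Ref. [2], all channels with $|l|\le22$, $|l|\le6$ and $|l|\le1$, respectively, contain bound states. The restriction to $l=0$ therefore fails even for the potential used there.

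### 3.2 Number of bound states

**Theorem 2.** *Let $N=\sum_lN_l(0)$ be the total number of bound states.*

*(a) For all $g>0$ and $\beta\ge0$, $\;|N-g/2|\le2.15\sqrt g+\beta+1$.*

*(b) For each $b_0>0$, $\;N=g/2+O(g^{1/3})$ as $g\to\infty$, uniformly for $0\le\beta\le b_0\sqrt g$.*

*Proof of (a).* At fixed $t$ and $E=0$, the graph of $l\mapsto\sqrt{Q_+}$ is a semicircle of radius $\sqrt{gW}$. Its sum over the integers differs from its integral $\pi gW/2$ by at most its height. Integrating in $t$ and using (5),

$$\int_{\mathbb R}\frac{S_l(0)}{\pi}\,dl=\frac g2,\qquad\Big|\sum_l\frac{S_l(0)}\pi-\frac g2\Big|\le\sqrt{g/2}.\tag{10}$$

Only the channels with $-\sqrt{gW_*}<l<\beta+\sqrt{gW_*}$ have $S_l>0$. By (8), each contributes an error of at most $1$. Finally, $2\sqrt{0.514}+1/\sqrt2<2.15$. ∎

Part (b) requires cancellation between these errors. In the rest of this subsection $E=0$, and $c,C$ denote positive constants depending only on $b_0$. Put

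$$b=\frac\beta{\sqrt g},\qquad \nu=\frac{l-\beta}{\sqrt g},\qquad \xi=\nu+by,\qquad Z=W-\xi^2,\qquad a(\nu)=\int_0^1\frac{\sqrt{Z_+}}{W}\,dy .$$

Then $Q=gZ$ and $S_l(0)=\sqrt g\,a(\nu)$.

The function $Z$ is jointly concave in $(\nu,y)$. Hence $M(\nu)=\max_yZ$ is concave, and it is positive on a bounded interval $(\nu_-,\nu_+)$. Its maximum is $W_*$, so

$$M\ge c\,d_2,\qquad d_2=\min(\nu-\nu_-,\;\nu_+-\nu).\tag{11}$$

Concavity also gives $W\ge c\min(y,1-y)$. Taking $y$ near $0$ or $1$ shows that the points $\nu=0$ and $\nu=-b$ lie in $(\nu_-,\nu_+)$, at distance at least $c$ from its ends.

Let $\Sigma=\{\nu_-,-b,0,\nu_+\}$. For $\nu\in(\nu_-,\nu_+)\setminus\Sigma$, the function $Z$ is negative at $y=0$ and $y=1$, so there are two simple turning points.

**Lemma 3.** *On $(\nu_-,\nu_+)\setminus\Sigma$ one has $a''\le-c$ and $|a'|\le C$.*

*Proof.* Write $a$ as half a contour integral around the two turning points. Since $\partial_\nu^2Z^{1/2}=-WZ^{-3/2}$, the factor $1/W$ cancels. With $V=M-Z$ we obtain

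$$a''=-\tfrac12\oint Z^{-3/2}dy=2T'(M),\qquad T(\epsilon)=\int_{V<\epsilon}\frac{dy}{\sqrt{\epsilon-V}} .$$

The well $V$ has a minimum $V(y_0)=0$, and $V''=k+2b^2$. Lemma 2 gives $k''>0$. Hence, for every $b$, the function $\eta=(V'')^{-2/3}$ satisfies

$$\eta''=\tfrac29(V'')^{-8/3}\big[5k'^2-3(k+2b^2)k''\big]<0 .$$

This is Schaaf's condition [10] for a decreasing period. We derive the quantitative form that we need.

Let $\sigma=\operatorname{sgn}(y-y_0)\sqrt V$ and $F(\sigma)=dy/d\sigma=2\sigma/V'>0$. Then $T(\epsilon)=\int_{-\pi/2}^{\pi/2}F(\sqrt\epsilon\sin\vartheta)\,d\vartheta$. Differentiating and integrating by parts,

$$a''=\int_{-\pi/2}^{\pi/2}F_{\sigma\sigma}(\sqrt M\sin\vartheta)\cos^2\vartheta\,d\vartheta .\tag{12}$$

From $F_\sigma=2/V'-4VV''/V'^3$ one finds

$$F_{\sigma\sigma}=\frac{6F(V'')^{5/3}G}{V'^4},\qquad G=2V(V'')^{1/3}+VV'\eta'-V'^2\eta,\qquad G'=VV'\eta'' .$$

As $G(y_0)=0$, we have $G<0$ for $y\ne y_0$. At $y_0$ itself, $F_{\sigma\sigma}=\frac34F(V'')^{-1/3}\eta''<0$. So $F_{\sigma\sigma}<0$ everywhere.

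For uniformity, consider the compact set of parameters with $0\le b\le b_0$ and $M\ge0$. On it $y_0$ is continuous and never equals $0$ or $1$. Indeed, at such an endpoint $M\ge0$ would force $\xi=0$, and then $Z_y=W_y$ would make $Z$ increase inwards. Therefore $F_{\sigma\sigma}\le-c$ on a fixed neighbourhood of $\sigma=0$. Since $M<1$, Eq. (12) gives $a''\le-c$.

For the first derivative, the function $z=\xi/\sqrt W$ solves (6), and $a'=-\int z(1-z^2)^{-1/2}dt$ over the interval where $z^2<1$. Let $z_0=\min|z|$. On each side of the minimum, (6) gives $\dot z^2\ge\omega_0(z^2-z_0^2)$. Hence

$$|a'|\le\frac2{\sqrt{\omega_0}}\int_{z_0}^1\frac{z\,dz}{\sqrt{(1-z^2)(z^2-z_0^2)}}=\frac\pi{\sqrt{\omega_0}} .\qquad∎$$

Away from $\Sigma$, Theorem 1 can be sharpened.

**Lemma 4.** *Let $g$ be large, $\nu\in(\nu_-,\nu_+)$ and $\operatorname{dist}(\nu,\Sigma)\ge g^{-1/6}$. Then, with $S=S_l(0)$ and $\delta=Cg^{-1/3}\ln^3g$,*

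$$\lceil S/\pi-\tfrac12-\delta\rceil\le N_l(0)\le\lceil S/\pi-\tfrac12+\delta\rceil .\tag{13}$$

*Proof. Step 1: the scale of a turning point.* Let $t_1$ be either turning point, and let the subscript $1$ denote values there. Put $d_1=\min(|\nu|,|\nu+b|)$. One of $d_1,d_2$ is at least $c$, so $d_1d_2\ge cg^{-1/6}$.

Since $\xi_1^2=W_1$, we have $d_1\le|\xi_1|+b\min(y_1,1-y_1)\le C\sqrt{W_1}$. Also, $V''\ge k_0$ gives $V'^2\ge2k_0V$. Together with (11),

$$W_1\ge cd_1^2,\qquad|\dot Z(t_1)|\ge cW_1\sqrt{d_2}.$$

In particular $W_1\ge cg^{-1/3}$, so $r_1\le C\ln g$.

Let $\varepsilon=1/\ln g$. We use $|K_0(r)|\le K_0(\operatorname{Re}r)$ and the bound $u<r+1$, which follows from $\mu<1$. They give $|W|\le CW_1$ on the complex disc $|t-t_1|\le\varepsilon$. Since $\dot\xi=-bW$, also $|Z|\le CW_1$ on this disc.

Set $t=t_1\pm hs$, with $h=c_1\varepsilon^2\sqrt{d_2}$ and with $s>0$ on the allowed side. The radial equation becomes

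$$w_{ss}+D^2q(s)w=0,\qquad q=\frac{Z}{h|\dot Z(t_1)|},\qquad D^2=gh^3|\dot Z(t_1)| .$$

For $c_1$ small, Cauchy's estimates give $|q(s)/s-1|\le1/10$ on $|s|\le2$. Moreover,

$$D\ge c\sqrt g\,\varepsilon^3d_1d_2\ge D_0:=cg^{1/3}/\ln^3g .$$

Cut the line at the point $s=-1$ beyond each turning point. Outside the resulting interval $Q<0$. So $N_l(0)$ lies between the Dirichlet and Neumann counts on this interval, and it suffices to prove (13) for both of them.

*Step 2: zeros near a turning point.* Define Langer's variable [12] by $\frac23\zeta^{3/2}=\int_0^s\sqrt q\,ds$. It is analytic in $|s|<2$, with $\zeta_s$ close to $1$. Hence $v=\zeta_s^{1/2}w$ solves

$$v_{\zeta\zeta}+(D^2\zeta+P)v=0,\qquad |P|\le C\quad\text{for }|s|\le1 .$$

At $s=-1$, either $v=0$ or $|v_\zeta/v|\le C$.

By Sturm comparison, each zero of $v$ lies between the corresponding zeros for $P=C$ and $P=-C$, with the same initial data. These two solutions are proportional to

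$$\operatorname{Ai}(-X)+O(e^{-cD})\operatorname{Bi}(-X),\qquad X=D^{2/3}(\zeta\pm C/D^2).$$

They have no interior zero with $X\le0$. Their $i$-th zero satisfies $\frac23X^{3/2}=(i-\frac14)\pi+O(1/i)+O(e^{-cD})$ [12].

The action measured from the turning point is $\frac23D\zeta^{3/2}$, and it exceeds $0.6D$ at $s=1$. Take $i=\lfloor D_0/20\rfloor$. In the coordinate $x$ of Theorem 1, the $i$-th zero of the left solution and the $i$-th zero of the right solution, counted from the right, are at

$$x_1=(i-\tfrac14)\pi+O(1/D_0),\qquad x_2=S-(i-\tfrac14)\pi+O(1/D_0).$$

Since $S\ge0.6D_0$, we have $x_1<x_2$.

*Step 3: the middle of the well.* The Prüfer angle defined by $\tan\theta=w/w_x$ obeys $\theta_x=1+\chi\sin2\theta$, where $\chi=p_x/2p$. Because $p$ is positive and concave, $\chi$ decreases and $|\chi|\le1/(2\min(x,S-x))$. Also,

$$\frac d{dx}\big(\theta-x+\tfrac12\chi\cos2\theta\big)=\tfrac12\chi_x\cos2\theta-\chi^2\sin^22\theta .$$

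So $\theta$ increases by $x_2-x_1+O(1/D_0)$ across $[x_1,x_2]$.

Let $\theta_-$ be the angle of the left solution, starting in $[0,\pi)$. Let $\theta_+$ be that of the right solution, ending in $(0,\pi]$. By oscillation theory [13], the number of negative eigenvalues is $\lceil(\theta_--\theta_+)/\pi\rceil$, evaluated at any point.

Here $\theta_-(x_1)=i\pi$ and $\theta_+(x_2)=-(i-1)\pi$. Evaluating at $x_2$ gives $\lceil S/\pi-\frac12+O(1/D_0)\rceil$, which is (13). ∎

*Proof of Theorem 2(b).* Let $f(l)=S_l(0)/\pi$ and $\operatorname{saw}(x)=x-\lfloor x\rfloor-\frac12$. We use van der Corput's theorem [14]: if $\phi$ is twice continuously differentiable on $[l_1,l_2]$ and $|\phi''|\ge\Lambda>0$, then

$$\sum_{l_1<l\le l_2}\operatorname{saw}(\phi(l))=O\big(|\phi'(l_2)-\phi'(l_1)|\Lambda^{-2/3}+\Lambda^{-1/2}\big),\tag{14}$$

with an absolute constant.

There are $O(g^{1/3})$ channels with $\operatorname{dist}(\nu,\Sigma)<g^{-1/6}$. In each of them $|N_l-f(l)|\le1$, by Theorem 1.

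The other channels with $f>0$ number $O(\sqrt g)$ and form at most three intervals. There we apply Lemma 4, together with the identity

$$\lceil f-\tfrac12\pm\delta\rceil=f\pm\delta+\operatorname{saw}(\tfrac12\mp\delta-f).$$

The terms $\pm\delta$ add up to $O(g^{1/6}\ln^3g)$. By Lemma 3, $|f'|\le C$ and $|f''|\ge cg^{-1/2}$, so (14) bounds the sawtooth sums by $O(g^{1/3})$. Therefore

$$N=\sum_lf(l)+O(g^{1/3}).$$

Finally, $f$ is continuous, and $f'$ is bounded and monotone on each of at most three intervals covering its support. Euler's summation formula and (10) give

$$\sum_lf(l)=\frac g2+\int\operatorname{saw}(l)f'(l)\,dl=\frac g2+O(1).\qquad∎$$

### 3.3 Ground state energy and mean radius

Theorem 1 also supplies the spectral gap needed to bound the lowest energy $E_0$ of $H$ from below.

**Theorem 3.** *For all $\beta\ge0$,*

$$0.388-\frac{0.81}{\sqrt g}\;\le\;\frac{E_0}g+\frac12\ln g\;\le\;0.412+\frac{\beta^2}{4g}.\tag{15}$$

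*The upper bound holds for all $g>0$, and the lower bound for $g\ge100$. For $\beta=0$, every bound state has $\langle r\rangle>2/\sqrt{eg}$, where $e=2.718\ldots$*

*Proof.* Let $\gamma_E$ be Euler's constant, and put $c_0=\ln2-\gamma_E=0.11593\ldots$ The function $\mathcal D(r)=K_0+\ln r-c_0$ vanishes at $r=0$. Using $\int_0^\infty sK_0^2\,ds=\frac12$ and the Cauchy-Schwarz inequality,

$$0\le\mathcal D'(r)=\frac1r\int_0^rsK_0\,ds\le\frac12 .$$

The same estimate gives $|\mathbf A|\le\beta/2$, so the field raises the energy of a real trial function by at most $\beta^2/4$. By the diamagnetic inequality [15], it cannot lower $E_0$. We may therefore take $\beta=0$ and $l=0$.

With $\rho=\sqrt g\,r$,

$$H/g+\tfrac12\ln g+c_0=L-\mathcal D(\rho/\sqrt g),\qquad L=-\nabla_\rho^2+\ln\rho .$$

Take $\Psi=e^{-X/2}$, with $X=(\rho/\rho_0)^{3/2}$ and $\rho_0^2=9/(8\Gamma(\frac43))$. In this state $\langle X^s\rangle=\Gamma(\frac43+s)/\Gamma(\frac43)$, and

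$$L\Psi/\Psi=\Gamma(\tfrac43)\big(X^{-1/3}-\tfrac12X^{2/3}\big)+\tfrac23\ln X+\ln\rho_0 .$$

With $\psi=\Gamma'/\Gamma$, the mean and variance of $L$ are

$$\langle L\rangle=\tfrac12+\ln\rho_0+\tfrac23\psi(\tfrac43)=0.52746\ldots,$$

$$\operatorname{Var}L=\frac{11\pi}{27\sqrt3}-\frac14+\frac49\psi'(\tfrac43)-\frac23\big[1+\gamma_E+\psi(\tfrac43)\big]=0.01243\ldots$$

The variable $\rho$ has mean below $1.257$ and standard deviation below $0.737$. Hence the mean $m_1$ and standard deviation $s_1$ of $L-\mathcal D$ satisfy

$$0.52746-\frac{0.629}{\sqrt g}\le m_1\le0.52747,\qquad s_1\le0.1116+\frac{0.369}{\sqrt g}.$$

The upper bound in (15) follows.

Now let $g\ge100$, so that $\mathcal D\le\rho/20$. The potential $\ln\rho-\mathcal D$ is increasing and exceeds $1.08$ at $\rho=3.6$. For $\rho\le3.6$ we have $\mathcal D\le0.18$. The action at the value $1.08$ is thus at most

$$\int_0^\infty\sqrt{(1.26-\ln\rho)_+}\,d\rho=\tfrac12\sqrt\pi\,e^{1.26}<\pi .$$

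By Theorem 1, $L-\mathcal D$ has at most one radial level below $1.08$. Temple's inequality [16] then bounds that level from below by

$$m_1-\frac{s_1^2}{1.08-m_1}\ge0.5049-\frac{0.81}{\sqrt g}.$$

Subtracting $c_0$ completes the proof of (15).

For the radius, the virial theorem gives $\langle-\nabla^2\rangle=\frac g2\langle rK_1\rangle<g/2$. The entropy $-\int|\Psi|^2\ln|\Psi|^2$ of a normalized state is at least $\ln(\pi e/\langle-\nabla^2\rangle)$, by the logarithmic Sobolev inequality [15]. It is at most $\ln(\pi e^2\langle r\rangle^2/2)$, the entropy of the exponential density with the same mean radius. Combining these gives $\langle r\rangle^2>4/(eg)$. ∎

Table 1 evaluates Theorems 2(a) and 3 at the published parameters. The unit of energy is $(\lambda/\alpha)^2$ Ry, with $\alpha=1/137$.

**Table 1.** Proved ranges for the number of bound states and the ground state energy at $\beta=0$. The lower bound $N\ge3$ comes from the states with $l=0,\pm1$.

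| Potential | $\lambda$ | $g$ | $N$ | $E_0$ [Ry], proved | $E_0$ [Ry], reported |
|---|---|---|---|---|---|
| Ref. [2] | $2\times10^{-6}$ | $1162$ | 507 to 655 | $[-2.77,-2.71]\times10^{-4}$ | $-2.6\times10^{-4}$ |
| Ref. [2] | $2\times10^{-5}$ | $116.2$ | 34 to 82 | $[-1.81,-1.71]\times10^{-3}$ | $-1.6\times10^{-3}$ |
| Ref. [2] | $2\times10^{-4}$ | $11.62$ | 3 to 14 | $\le-7.1\times10^{-3}$ | $-6.7\times10^{-3}$ |
| Ref. [3] | $2\times10^{-6}$ | $4.240\times10^6$ | $(2.120\pm0.005)\times10^6$ | $[-2.306,-2.297]$ | $-2.2417$ |
| Ref. [3] | $2\times10^{-5}$ | $4.240\times10^4$ | 20756 to 21642 | $[-1.574,-1.564]$ | $-1.5083$ |
| Ref. [3] | $2\times10^{-4}$ | $424.0$ | 167 to 257 | $[-0.852,-0.831]$ | $-0.775$ |

All six reported energies lie above the proved ranges. The finite proton mass used in Ref. [3] shifts the energies by only about $10^{-4}$ Ry. The proved energy ranges remain valid when the field $\beta=\lambda g/2$ is restored, since $\beta^2/4g$ is then below $2\times10^{-6}$.

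For the three cases of Ref. [2], Theorem 3 gives mean radii larger than $129$, $41$ and $12.9$ Bohr radii. The reported values are $92.35$, $25.59$ and $10.653$.

## 4 Final Comments

The hydrogen atom in three dimensions has infinitely many levels, and the Bohr-Sommerfeld rule with Langer's correction gives them exactly. The planar Chern-Simons atom has finitely many, and the same rule is never wrong by more than half a unit in $n$. As the photon mass tends to zero at fixed $U_0$, their number grows like $mU_0/(m_\gamma c)^2$, with no correction of order $\sqrt g$. Each channel holds fewer than $\sqrt{g/2}+1$ levels, so almost all of them have $l\ne0$.

Some restriction on the flux is needed in Theorem 2(b). The standard inequality $(-i\nabla-\mathbf A)^2\ge\operatorname{curl}\mathbf A$ shows that there is no bound state when $\beta\ge g$. It also shows that the term $\beta$ in Theorem 2(a) has the right order. The threshold $g=\beta$ is familiar from the trapping of electrons by an anomalous magnetic moment [17].

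We have not computed the constant in Theorem 2(b), we do not claim that the exponent $1/3$ is optimal, and we have bounded the mean radius only from below. It would also be of interest to know whether Lemma 1 has an analogue for the Dirac equation in the same field.
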